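\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vtx}[1]{\langle #1\rangle}

\title{Tight and Tower-Type Space Bounds for Promise Graph Coloring\\ in Adversarial Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
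We study the space needed to distinguish $3$-colorable graphs from graphs with chromatic number greater than $Q$, in one pass over an adversarial insertion-only stream. For $Q=6$, Thoumi gave a randomized algorithm using $O(n^{3/2}\log^2 n)$ bits. We give a deterministic algorithm using $O(n^{3/2}\log n)$ bits and prove that $\Omega(n^{3/2})$ bits are necessary, even with randomization.

Our main results limit what a larger gap can achieve. For every constant $Q$, the problem requires $n^{1+\Omega(1/\log^*Q)}$ bits. Thus space $n^{1+\varepsilon}$ forces $Q$ to be a tower of exponentials of height $\Omega(1/\varepsilon)$. Semi-streaming algorithms require $Q\ge 2^{\Omega(\sqrt{\log n/\log\log n})}$, which rules out a polylogarithmic answer to a question of Assadi, Sundaresan, and Yazdanyar. If the YES-instances are only promised to be $4$-colorable, semi-streaming algorithms require $Q\ge n^{\Omega(1/(\log^*n)^3)}$.
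\end{abstract}

\section{Introduction}

In promise graph coloring, the input graph $G$ satisfies either $\chi(G)\le q$ or $\chi(G)>Q$, and the task is to tell which. We consider this problem in the graph streaming model \cite{FKMSZ}. The $n$ vertices are known, the edges are inserted one at a time in an adversarial order, and the algorithm makes a single pass. Only memory is counted. An algorithm that uses $n\operatorname{polylog}n$ bits is called \emph{semi-streaming}.

Deciding $3$-colorability exactly takes essentially quadratic space \cite{ACKP}. Assadi, Sundaresan, and Yazdanyar \cite{ASY} showed that $n^{2-o(1)}$ bits are still needed when $Q=2^{\Omega(q)}$. For a fixed $q$, their insertion-only bounds cover only a bounded range of $Q$. They asked whether a larger gap permits a nontrivial algorithm (Open Problem~1), and for which $Q$ a semi-streaming algorithm exists when $q=3$ (Open Problem~2).

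Thoumi \cite{Thoumi} made progress on both questions. His main theorem distinguishes $\chi(G)\le3$ from $\chi(G)>6$ with error $\varepsilon$ using $O(n^{3/2}\log(n/\varepsilon)\log n)$ bits. Together with vertex sampling, it gives a semi-streaming algorithm for $Q=\lceil n^{1/3}\rceil$. These results leave open whether the exponent $3/2$ is optimal, and whether a constant or polylogarithmic $Q$ suffices for semi-streaming.

In Section~\ref{sec:six}, we determine the space for $Q=6$ up to one logarithmic factor. We give a deterministic algorithm using $O(n^{3/2}\log n)$ bits, and a randomized lower bound of $\Omega(n^{3/2})$ that holds even for $Q=8$.

In Section~\ref{sec:clique}, we show that semi-streaming algorithms cannot distinguish $3$-colorable graphs from graphs containing a clique of size
\[
 2^{\Omega(\sqrt{\log n/\log\log n})}.
\]
The answer to Open Problem~2 is therefore superpolylogarithmic.

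In Section~\ref{sec:four}, we prove a much stronger bound for $q=4$. Distinguishing $\chi(G)\le 4$ from $\chi(G)>Q$ requires
\[
 n^{1+\Omega(1/\log^*Q)}
\]
bits for all $Q$ up to $n^{\Omega(1/(\log^*n)^3)}$. In Section~\ref{sec:three}, we obtain the same space bound for $q=3$ and every constant $Q$.

Our proofs build on several earlier ideas. The algorithm keeps the forests and the six-color rule of \cite{Thoumi}, and chooses its anchors greedily, as in Wigderson's algorithm \cite{Wigderson}. Hiding a dense subgraph over many rounds, and in particular a clique indexed by a grid, comes from \cite{ASY}. Our gadgets are relatives of Ruzsa--Szemer\'edi graphs \cite{RS}, which were used for streaming lower bounds in \cite{GKK}. The gadget in Section~\ref{sec:clique} adapts the construction of Fischer et al.\ \cite{FLNRRS}. The function $\log^*$ enters through arc digraphs \cite{HE,PR} and color reduction on paths \cite{CV,Linial}. Arc digraphs were used to lower the number of colors in hardness proofs in \cite{WZ}, and Faghfoor Maghrebi \cite{FM} recently used them to prove an $n^{1/O(\log^*n)}$ lower bound for online coloring. His argument relies on colors being irrevocable, which they are not in a stream.

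We fall short of the complete tradeoff. We do not know whether, for each $\varepsilon>0$, some constant $Q$ allows space $n^{1+\varepsilon}$. For $q=3$, the semi-streaming threshold remains between $2^{\Omega(\sqrt{\log n/\log\log n})}$ and $\lceil n^{1/3}\rceil$.

\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$ and take logarithms to base two. The number of times that $\log$ must be applied to $x$ to reach a value at most $1$ is $\log^*x$.

\subsection{Graphs and colorings}

The chromatic number of a digraph is that of its underlying graph. For an acyclic digraph $F$, the digraph $\delta^rF$ has one vertex for each directed path $(j_0,\dots,j_r)$ of $F$. It has an arc from $(j_0,\dots,j_r)$ to $(j_1,\dots,j_{r+1})$ for each directed path $(j_0,\dots,j_{r+1})$. Thus $\delta=\delta^1$ is the arc digraph operation and $\delta^{r+1}F=\delta(\delta^rF)$.

A word is \emph{proper} if its consecutive letters differ. A \emph{shift coloring of length $k$} is a coloring $\Psi$ of the proper words of length $k$ over some alphabet such that
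\[
 \Psi(w_1\cdots w_k)\ne\Psi(w_2\cdots w_{k+1})
\]
for every proper word $w_1\cdots w_{k+1}$. The following facts are classical \cite{HE,PR,CV,Linial,WZ}. Appendix~\ref{app:shift} recalls their proofs.

\begin{lemma}\label{lem:shift}
\begin{enumerate}[label=(\alph*)]
\item Every acyclic digraph $F$ satisfies $\chi(F)\le 2^{\chi(\delta F)}$.
\item There is a constant $C_0$ such that an alphabet of size $a$ has a shift coloring with three colors of every length $k\ge\log^*a+C_0$. If $a\le20$, it has one of length $5$.
\end{enumerate}
\end{lemma}

\subsection{Promise graph coloring}

Let $\Sp_n(q,Q)$ be the least number of bits with which a randomized one-pass algorithm distinguishes $\chi(G)\le q$ (YES) from $\chi(G)>Q$ (NO) on $n$-vertex graphs. The algorithm must succeed with probability at least $2/3$ on every insertion-only stream satisfying the promise. Its running time and its random bits are free. Adding isolated vertices shows that $\Sp_n(q,Q)$ is nondecreasing in $n$.

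\subsection{Hiding schemes and streaming lower bounds}

All our lower bounds hide a few important edges among many random ones. A \emph{hiding scheme} with $T$ rounds and $m$ decoys per round consists of the following data on a fixed vertex set.
\begin{enumerate}
\item Finite sets $\cC_1,\dots,\cC_T$ of \emph{cards}.
\item A random \emph{secret} $\xi$, which determines a \emph{planted card} $c_t^*\in\cC_t$ for each $t$.
\item For each $t$, a uniformly random list $L_t\in\cC_t^m$ of \emph{decoys}. The lists are independent of each other and of $\xi$.
\item For each $t$, a map $E_t$ that assigns a set of edges to every card of $\cC_t$. The map is determined by $\xi$ and $L_1,\dots,L_{t-1}$.
\item A \emph{final} edge set, determined by $\xi$ and all the lists. It is empty unless we say otherwise.
\end{enumerate}
The different rounds and the final set must use disjoint sets of edges. The essential requirement is that, for every $t$,
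\begin{equation}\label{eq:H}
 c_t^*\text{ is uniform on }\cC_t\text{ and independent of }(E_1,\dots,E_t,L_1,\dots,L_{t-1}).\tag{H}
\end{equation}
The \emph{decoy graph} consists of the final edges and the edges of all decoys. The \emph{planted graph} consists of the final edges and the edges of all planted cards.

\begin{lemma}[Hiding lemma]\label{lem:hide}
Consider a hiding scheme on at most $n$ vertices. Suppose that its decoy graph is always $q$-colorable, and that its planted graph has chromatic number greater than $Q$ with probability at least $9/10$. Then
\[
 \Sp_n(q,Q)\ge\frac{m}{32T^2}.
\]
\end{lemma}

\begin{proof}
We combine a hybrid argument with the usual information bound for INDEX \cite{KNR}. For $t\in[T+1]$, define \emph{world $t$} as follows. Keep each decoy according to an independent fair coin, and keep the planted cards of rounds $t,\dots,T$. In each round, stream the union of the edge sets of the kept cards in lexicographic order. End with the final edges.

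Take an $s$-bit algorithm, and let $\alpha_t$ be the probability that it answers YES in world $t$. World $T+1$ gives a subgraph of the decoy graph, and world $1$ gives a supergraph of the planted graph. Hence
\[
 \alpha_{T+1}-\alpha_1\ge\frac23-\Bigl(\frac1{10}+\frac9{10}\cdot\frac13\Bigr)>\frac14 .
\]

We compare worlds $t$ and $t+1$. Condition on $E_1,\dots,E_t,L_1,\dots,L_{t-1}$, on the coins of the earlier rounds, and on the random bits of the algorithm. The stream before round $t$ is now fixed and is the same in both worlds. By \eqref{eq:H}, the card $c_t^*$ and the entries of $L_t$ are independent and uniform. Insert $c_t^*$ into $L_t$ at a uniformly random position $J\in[m+1]$, and condition on the resulting list as well. The position $J$ remains uniform.

Let $Z\in\{0,1\}^{m+1}$ indicate the kept cards of this list. The memory after round $t$ is a fixed function $M(Z)$. The string $Z$ is uniform subject to $Z_J=1$ in world $t$, and subject to $Z_J=0$ in world $t+1$. Given $J$, the rest of the stream is independent of $Z$ and has the same distribution in both worlds. So the conditional probabilities of YES differ by at most $\Ex\Delta_J$, where $\Delta_j$ is the total variation distance between the laws of $M(Z)$ given $Z_j=0$ and given $Z_j=1$.

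For uniform $Z$, Pinsker's inequality gives $I(Z_j;M)\ge\Delta_j^2/2$. Independence of the bits gives $\sum_jI(Z_j;M)\le s$. Therefore $\Ex\Delta_J\le\sqrt{2s/m}$. Summing over $t$ yields $1/4\le T\sqrt{2s/m}$.
\end{proof}

\section{$\chi(G)\le3$ vs $\chi(G)>6$ Coloring}\label{sec:six}

\begin{theorem}\label{thm:six}
A deterministic one-pass algorithm using $O(n^{3/2}\log n)$ bits either outputs a proper $6$-coloring of $G$ or correctly reports that $\chi(G)>3$. Moreover,
\[
 \Sp_n(3,6)\ge\Sp_n(3,8)=\Omega(n^{3/2}).
\]
\end{theorem}

\subsection{The algorithm}

The algorithm of \cite{Thoumi} samples its anchors in advance. We instead create an anchor when one is needed, and empty the buffer as its edges become ready.

\medskip
\noindent\textbf{Construction.} Let $d=\lceil\sqrt n\rceil$. We maintain disjoint groups of $d$ vertices, a buffer, and one forest for each unordered pair of groups, possibly equal. Initially there are no groups. Put each arriving edge in the buffer, and then perform the following steps.
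\begin{enumerate}
\item While some vertex $a$ has $d$ buffered edges to ungrouped vertices, make those $d$ vertices a new group with \emph{anchor} $a$. Keep a permanent copy of the $d$ edges.
\item Remove from the buffer, one at a time, the edges with two grouped endpoints. If such an edge joins two components of the forest of its two groups, add it to that forest. Otherwise, discard it if the forest path between its endpoints is odd, and report $\chi(G)>3$ if the path is even.
\end{enumerate}
At the end, search for a proper coloring $D:V\to\mathbb Z_3$ of all stored edges. If there is none, report $\chi(G)>3$. Otherwise, give a grouped vertex $v$ with anchor $a$ the color $(D(a),D(v))$, and an ungrouped vertex $v$ the color $(D(v)+1,D(v))$.

\medskip
\noindent\textbf{Correctness.} The argument is that of \cite{Thoumi}. An even path in step 2 can occur only within a single group. It then closes an odd cycle in the neighborhood of the anchor, so every report is correct.

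The two entries of an output color differ, so at most six colors are used. The second entry separates the endpoints of each stored edge. For a discarded edge $uv$, the first entry separates $u$ and $v$ unless their anchors have the same color under $D$. In that case the odd forest path from $u$ to $v$ avoids this color, and so $D(u)\ne D(v)$.

\medskip
\noindent\textbf{Space complexity.} After each update, every buffered edge has an ungrouped endpoint, and every vertex has fewer than $d$ buffered edges to ungrouped vertices. The buffer thus has at most $nd$ edges. There are at most $(n/d)^2$ forests, each with fewer than $2d$ edges. In total we store $O(n^{3/2})$ edges.

\subsection{The lower bound}

Let $g=\lfloor\sqrt{n/9}\rfloor$. Take $g$ \emph{blocks}, each with a left and a right copy of $[g]$, and a set $Y$ of $g^2$ further vertices. The secret consists of independent uniform choices of a \emph{special pair} $(u_a,v_a)\in[g]^2$ in each block $a$, a block $a^*$, and a vertex $y^*\in Y$. There are two rounds, each with $g^3$ cards and $m=\lfloor g^3/20\rfloor$ decoys.
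\begin{enumerate}
\item A card $(a,u,v)\in[g]^3$ joins left vertex $u$ to right vertex $v$ in block $a$. The planted card is $(a^*,u_{a^*},v_{a^*})$. Block $a$ is \emph{spoiled} if $(a,u_a,v_a)$ is a decoy.
\item A card $(a,y)\in[g]\times Y$ joins $y$ to both vertices of the special pair of block $a$, unless that block is spoiled, in which case the card has no edges. The planted card is $(a^*,y^*)$.
\end{enumerate}
Condition \eqref{eq:H} holds because $E_1$ is fixed and $E_2$ does not depend on $(a^*,y^*)$. Call $y^*$ and the special pair of block $a^*$ the \emph{planted triple}. Call the outcome \emph{good} if neither planted card is a decoy. This has probability at least $9/10$.

The full scheme uses three disjoint copies of these vertices, and each card gives its edges in all three copies. If the outcome is good, the final edges join the three planted triples completely to one another. The planted graph is then a clique on nine vertices. If the outcome is not good, there are no final edges.

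We color one copy of the decoy graph. If the outcome is good, give the planted triple color $3$. Give the remaining vertices of $Y$ color $2$, and the remaining special pairs of unspoiled blocks color $1$. In each unspoiled block, use the two colors absent from its special pair for the other left vertices and the other right vertices, respectively. A spoiled block is bipartite and has no outside neighbors. This gives a proper $3$-coloring, and rotating the colors in the other two copies makes the final edges proper too. Lemma~\ref{lem:hide} gives $\Sp_n(3,8)\ge m/128$, which completes the proof of Theorem~\ref{thm:six}.

\section{$\chi(G)\le3$ vs $\chi(G)>Q$ for Superpolylogarithmic $Q$}\label{sec:clique}

\begin{theorem}\label{thm:clique}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all integers $2\le Q\le2^{c\sqrt{\log n/\log\log n}}$,
\[
 \Sp_n(3,Q)\ge n^{1+c/(\log Q\cdot\log\log n)}.
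\]
The bound holds even if every NO-instance contains a clique on more than $Q$ vertices.
\end{theorem}

The planted clique doubles in size in each round. We color the decoy graph through a real-valued height function that changes by about $1/2$ along every edge. A few decoys resemble the planted card too closely to fit this pattern. We adjust the heights near them, and keep all later edges away from the adjusted regions.

Let $p=\lfloor\log Q\rfloor+1$, let $d\ge2^{20p}$ be an integer to be chosen later, and let $b=d^{20}$. By Hoeffding's inequality, for some $N=O(\log b)$ divisible by $4$ there are vectors $v_1,\dots,v_b\in\{\pm1\}^N$ with $|v_\sigma\cdot v_\tau|\le N/12$ for $\sigma\ne\tau$. Let $\Gamma=\mathbb Z_{2N}^N$.

\begin{lemma}\label{lem:torus}
There are sets $\Gamma_\sigma\subseteq\Gamma$ of a common size $\mu\ge|\Gamma|/4$ and functions $\phi_\sigma:\Gamma\to[0,1/2]$, for $\sigma\in[b]$, such that
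\begin{enumerate}[label=(\alph*)]
\item $\phi_\sigma(z)=1/2$ and $\phi_\sigma(z+v_\sigma)=0$ for all $z\in\Gamma_\sigma$;
\item $|\phi_\sigma(z+v_\tau)-\phi_\sigma(z)|\le1/12$ for all $z\in\Gamma$ and $\tau\ne\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_\sigma(z)$ be the distance from $(z\cdot v_\sigma)/(2N)$ to the nearest integer, and let $\Gamma_\sigma=\{z:\theta_\sigma(z)\le1/8\}$. For uniform $z$, the residue $z\cdot v_\sigma$ is uniform in $\mathbb Z_{2N}$, which gives the claim about sizes. Let $\phi_\sigma$ equal $1/2$ when $\theta_\sigma\le1/8$, equal $0$ when $\theta_\sigma\ge3/8$, and be linear in $\theta_\sigma$ in between. Adding $v_\sigma$ replaces $\theta_\sigma$ by $1/2-\theta_\sigma$, while adding $v_\tau$ changes it by at most $1/24$.
\end{proof}

\noindent\textbf{Construction.} For an integer $A\ge1$, take the vertex set $[A]\times\{0,1\}^p\times\Gamma^p$. The factor $[A]$ serves only to adjust the number of vertices. Number the elements of each $\Gamma_\sigma$ by $[\mu]$. The secret consists of independent uniform $\sigma_1,\dots,\sigma_p\in[b]$, $a^*\in[A]$, and $e^*\in[\mu]^p$. There are $p$ rounds with $m=dA\mu^p$ decoys each.

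A card of round $t$ is a tuple $(a,\tau_t,\dots,\tau_p,e)\in[A]\times[b]^{p-t+1}\times[\mu]^p$. Put $\tau_j=\sigma_j$ for $j<t$, and let $z_j$ be element number $e_j$ of $\Gamma_{\tau_j}$. The \emph{cube} of the card consists of the $2^p$ vertices
\[
 \bigl(a,\;i,\;(z_j+i_jv_{\tau_j})_{j\in[p]}\bigr),\qquad i\in\{0,1\}^p.
\]
The card joins two vertices of its cube if the last position in which their strings $i$ differ is $t$, provided that neither vertex has been \emph{banned}.

Initially no vertex is banned. A decoy of round $t$ is a \emph{defect} if $\tau_t=\sigma_t$. Let $D_t$ be the set of endpoints of the edges of these defects. After round $t$, ban every vertex within distance $12$ of $D_t$ in the graph formed by the decoy edges of rounds $1,\dots,t$.

The planted card of round $t$ is $(a^*,\sigma_t,\dots,\sigma_p,e^*)$. The maps $E_1,\dots,E_t$ depend only on $\sigma_1,\dots,\sigma_{t-1}$ and $L_1,\dots,L_{t-1}$, so \eqref{eq:H} holds.

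\begin{lemma}\label{lem:height}
The decoy graph is always $3$-colorable.
\end{lemma}

\begin{proof}
All distances are measured in the decoy graph. Banned vertices receive no further edges, so the ball of radius $12$ around $D_j$ is exactly the ball banned after round $j$. In particular, the endpoints of every edge of a later round are at distance greater than $12$ from $D_j$. It follows that $\dist(D_j,D_{j'})>12$ whenever $j\ne j'$.

For a vertex $u=(a,i,x)$, define
\[
 \psi_j(u)=\min\Bigl\{1,\frac{\dist(u,D_j)}6\Bigr\},\qquad
 h(u)=\sum_{j=1}^p\Bigl(\frac{i_j}2+\psi_j(u)\,\phi_{\sigma_j}(x_j)\Bigr),
\]
where $\psi_j=1$ if $D_j$ is empty. Consider an edge $uu'$ given by a decoy of round $t$, with $i_t=0$ at $u$ and $i_t=1$ at $u'$. Put $\Delta_j=|\psi_j(u')-\psi_j(u)|$, which is at most $1/6$. If $\Delta_j\ne0$, then an endpoint of the edge is within distance $5$ of $D_j$. This happens for at most one $j$, so $\sum_j\Delta_j\le1/6$.

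We compare the summands of $h(u)$ and $h(u')$.
\begin{itemize}
\item If $j<t$, then $\psi_j=1$ at both endpoints. By Lemma~\ref{lem:torus}(a), both summands equal $1/2$.
\item If $j>t$, then the endpoints have the same $i_j$ and $x_j$. The summands differ by at most $\Delta_j/2$.
\item If $j=t$ and the decoy is a defect, then $\psi_t=0$ at both endpoints. The summand increases by exactly $1/2$.
\item If $j=t$ and the decoy is not a defect, then by Lemma~\ref{lem:torus}(b) the summand increases by $1/2$, up to an error of $1/12+\Delta_t/2$.
\end{itemize}
The total error is at most $1/6$, so $1/3\le h(u')-h(u)\le2/3$. Hence $\lfloor3h\rfloor\bmod3$ is a proper coloring.
\end{proof}

\begin{lemma}\label{lem:cube}
With probability at least $9/10$, the planted graph is a clique on $2^p>Q$ vertices.
\end{lemma}

\begin{proof}
All planted cards have the same cube, and they turn it into a clique unless one of its vertices is banned. If one is banned, there is a sequence of at most $13$ decoys such that the first cube meets the planted cube, consecutive cubes meet, and the last decoy is a defect. A shortest such sequence uses no list entry twice.

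Fix the secret. The cubes of the $pm$ decoys are then independent. Even given its values $\tau_j$, a decoy has a prescribed vertex in its cube with probability at most $1/(A\mu^p)$. It is a defect with probability $1/b$. The expected number of sequences is therefore at most
\[
 \frac1b\sum_{r=1}^{13}\Bigl(pm\cdot\frac{2^p}{A\mu^p}\Bigr)^r
 \le\frac{13\,(p2^pd)^{13}}{d^{20}}\le\frac1{10},
\]
where we used $p2^p\le d^{1/10}$.
\end{proof}

\noindent\textbf{Space complexity.} Choose $d=\lceil n^{\eta/(p\log\log n)}\rceil$ for a small constant $\eta>0$. If $c$ is small enough in terms of $\eta$, the bound on $Q$ gives $d\ge2^{20p}$. For small $\eta$ we also have
\[
 \log(2^p|\Gamma|^p)=O(p\log d\log\log n)\le\log n .
\]
Set $A=\lfloor n/(2^p|\Gamma|^p)\rfloor$. Then $m\ge dn/(2\cdot8^p)$, and Lemma~\ref{lem:hide} gives
\[
 \Sp_n(3,Q)\ge\frac{dn}{64p^28^p}\ge n\sqrt d .
\]
The only NO-instances used in the proof of that lemma contain the planted clique. Since $p\le2\log Q$, Theorem~\ref{thm:clique} follows.

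\begin{corollary}\label{cor:semi3}
There is a constant $c>0$ such that no one-pass semi-streaming algorithm distinguishes $\chi(G)\le3$ from $\chi(G)>2^{c\sqrt{\log n/\log\log n}}$.
\end{corollary}

\section{$\chi(G)\le4$ vs $\chi(G)>Q$ Coloring}\label{sec:four}

\begin{theorem}\label{thm:four}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all integers $2\le Q\le n^{c/(\log^*n)^3}$,
\[
 \Sp_n(4,Q)\ge n^{1+c/\log^*Q}.
\]
\end{theorem}

We plant an acyclic digraph $F$ of large chromatic number, one vertex per round. Each vertex of $F$ is represented by a layer of vertices of $G$. After one independent set is removed, every vertex of the decoy graph will have all its later neighbors in a single layer. Linear algebra lets a vertex also predict the layer after that, and so on for $k$ steps. A shift coloring of these predictions needs three colors once $k$ is about $\log^*Q$, and each step costs only two dimensions.

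We first construct $F$. The vectors and linear forms below are a directed, multi-step version of the representations underlying the minrank of Haemers \cite{Haemers}.

\begin{lemma}[Layer digraph]\label{lem:layer}
Let $k\ge1$, $Q\ge2$, and $N=2k+1$. Let $\F$ be the field of characteristic two with $4Q^2<|\F|\le8Q^2$. There is a digraph $F$ on a vertex set $[T]$, with $T\le Q^{O(k^2)}$ and $\chi(F)>Q$, whose arcs $i\to j$ all satisfy $i<j$. Moreover, there are vectors $v_j\in\F^N$ and linear forms $f_j$ on $\F^N$ such that $f_j(v_j)=1$, and
\[
 f_l(v_j)=0\quad\text{whenever $F$ has a directed path from $j$ to $l$ of length in $[k]$.}
\]
\end{lemma}

\begin{proof}
Write an $N\times N$ matrix $w$ over $\F$ by its columns $w_0,\dots,w_{2k}$. Define $w\rhd w'$ to mean that
\[
 w_a\in w'_{a+2}+\F w'_1\qquad\text{for }0\le a\le2k-2.
\]
The vertices of $F$ are the pairs $(w,u)$ with $w$ invertible and $u\in[Q+1]$, numbered in nondecreasing order of $u$. There is an arc from $(w,u)$ to $(w',u')$ if $w\rhd w'$ and $u<u'$. The vector of $(w,u)$ is $w_0$, and its form takes the value $1$ on $w_0$ and $0$ on the other columns.

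If $w\rhd w'$ and $a\le2k-2$, then the span of $w_0,\dots,w_a$ lies in the span of $w'_1,\dots,w'_{a+2}$. By induction, after $r\in[k]$ steps the initial vector lies in the span of columns $1,\dots,2r$ of the last matrix. This proves the claim about the forms.

Suppose that $F$ has a proper $Q$-coloring. At least half of all matrices are invertible. So for each $u$, some color is given to $(w,u)$ for at least a $1/(2Q)$ fraction of all matrices $w$. Two values $u<u'$ share such a color. We obtain sets of matrices $B,B'$ of densities $\beta,\beta'\ge1/(2Q)$ with no pair $w\in B$, $w'\in B'$ satisfying $w\rhd w'$.

Choose $w'$ uniformly among all matrices. Put $w_a=w'_{a+2}+\lambda_aw'_1$ for $a\le2k-2$, with independent uniform $\lambda_a\in\F$, and choose the last two columns of $w$ uniformly. Then $w$ is uniform and $w\rhd w'$. The function $g(w')=\Prb[w\in B\mid w']$ has mean $\beta$ and vanishes on $B'$. Hence $\operatorname{Var}g\ge\beta'\beta^2$.

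Two independent choices of $w$ from the same $w'$ are distributed as $w$ and $w+R$, where $R$ is independent of $w$. The first $2k-1$ columns of $R$ are independent uniform multiples of one uniform vector $z$, and its last two columns are uniform. Index the additive characters by matrices $\Xi$. For $\Xi\ne0$, the mean of the character at $R$ is $0$ if one of the last two columns of $\Xi$ is nonzero. Otherwise it equals $\Prb[\Xi^{\mathsf T}z=0]\le1/|\F|$. Expanding $\Ex g^2=\Prb[w\in B,\ w+R\in B]$ in characters and using Parseval's identity gives $\operatorname{Var}g\le\beta/|\F|$. Thus $\beta\beta'\le1/|\F|<1/(4Q^2)$, a contradiction.
\end{proof}

The next lemma supplies the decoys. It gives many injections such that, for any one of them, all the others can reach its image only from a small set.

\begin{lemma}[Gadget]\label{lem:gadget}
Let $\ell$ be a positive multiple of $8$, let $b=2^{\ell/8}$, and let $\K$ be a set of size $2^\ell$. There are sets $\cS$ and $Y$ with $|\cS|=b2^\ell$ and $|Y|=2^{2\ell}$, and for each $\sigma\in\cS$ an injection $y_\sigma:\K\to Y$ and a set $W_\sigma\subseteq\K$ with $|W_\sigma|\le|\K|/b$, such that
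\[
 \tau\ne\sigma\ \text{ and }\ y_\tau(a)\in y_\sigma(\K)\quad\Longrightarrow\quad a\in W_\sigma .
\]
\end{lemma}

\begin{proof}
Identify $\K$ with $\{0,1\}^\ell$. A Hamming ball of radius $\ell/4$ has at most $2^{0.82\ell}$ points. We can therefore greedily choose a code $U\subseteq\{0,1\}^\ell$ of size $b$ and minimum distance greater than $\ell/4$. Let $\cS=U\times\{0,1\}^\ell$. For $\sigma=(u,w)$, let $y_\sigma(a)$ be the sequence of $\ell$ pairs of bits whose $j$th pair is $(a_j,w_j)$ if $u_j=0$, and $(w_j,a_j)$ if $u_j=1$.

Suppose that $y_{(u',w')}(a)=y_{(u,w)}(a')$. If $u'=u$, then $w'=w$. If $u'\ne u$, then $a$ agrees with $w$ in every position where $u'$ differs from $u$. Let $W_\sigma$ be the set of all $a$ with this property for some $u'\in U\setminus\{u\}$. Its density is at most $b2^{-\ell/4}=1/b$.
\end{proof}

\noindent\textbf{Construction.} Take $k=C\log^*Q$ for a large integer constant $C$, and apply Lemma~\ref{lem:layer}. Since $\log^*(T+2)\le\log^*\max\{Q,k\}+O(1)$, Lemma~\ref{lem:shift}(b) gives a shift coloring $\Psi$ of length $k$ with three colors on an alphabet of $T+2$ letters.

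Let $\ell$ be a positive multiple of $8\log|\F|$, and apply Lemma~\ref{lem:gadget} to the extension field $\K$ of $\F$ of size $2^\ell$. Extend the forms $f_j$ to $X=\K^N$. Layer $j$ is the set $V_j=\{j\}\times\ker f_j\times Y$, and $V$ is the union of the layers. For $\tau\in\cS$ and $x\in X$, write
\[
 \vtx{j,\tau,x}=\bigl(j,\;x-f_j(x)v_j,\;y_\tau(f_j(x))\bigr)\in V_j .
\]
For fixed $j$ and $\tau$, this map is injective in $x$.

The secret consists of independent uniform $\sigma_1,\dots,\sigma_T\in\cS$ and $x^*\in X$. We call $\vtx{j,x}=\vtx{j,\sigma_j,x}$ the \emph{representative} of $x$ in layer $j$. Let $\nxt_x(i)$ be the least $j$ such that $i\to j$ is an arc of $F$ and $f_j(x)\in W_{\sigma_j}$. If there is no such $j$, let $\nxt_x(i)=\infty$. An arc $i\to j$ is \emph{open for $x$} if $j\le\nxt_x(i)$. Whether it is open depends on the secret only through $\sigma_1,\dots,\sigma_{j-1}$.

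Every round $j\in[T]$ has the card set $\cC=\cS\times X$ and $m=\lfloor|\cC|/(20T)\rfloor$ decoys. A representative $\vtx{i,x}$ is \emph{spoiled} if $(\sigma_i,x)$ is a decoy of round $i$. In round $j$, the card $(\tau,x)$ joins $\vtx{j,\tau,x}$ to every unspoiled $\vtx{i,x}$ such that $i\to j$ is open for $x$. The planted card is $(\sigma_j,x^*)$. The maps $E_1,\dots,E_j$ depend only on $\sigma_1,\dots,\sigma_{j-1}$ and $L_1,\dots,L_{j-1}$, so \eqref{eq:H} holds.

\begin{lemma}\label{lem:kappa}
For every secret there is a map $\kappa:V\to[4]$, with values in $[3]$ on the representatives, such that
\[
 \kappa(\vtx{i,x})\ne\kappa(\vtx{j,\tau,x})
\]
whenever $i\to j$ is open for $x$ and $\tau\ne\sigma_j$.
\end{lemma}

\begin{proof}
Associate with $\vtx{i,x}$ the \emph{itinerary}
\[
 i,\ \nxt_x(i),\ \nxt_x(\nxt_x(i)),\ \dots,
\]
continued by $\infty',\infty,\infty',\dots$ once it reaches $\infty$. This is a proper word on $T+2$ letters. Color $\vtx{i,x}$ by applying $\Psi$ to the first $k$ letters. Give all other vertices color $4$.

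It suffices to consider the case that $\vtx{j,\tau,x}$ is a representative $\vtx{j,x'}$. Then $x'-x\in\K v_j$, and Lemma~\ref{lem:gadget} gives $f_j(x)\in W_{\sigma_j}$. As the arc is open, it follows that $\nxt_x(i)=j$.

The first $k$ letters of the itinerary of $\vtx{j,x}$ depend on $x$ only through the values $f_l(x)$, for $l$ reachable from $j$ by a path of length in $[k]$. These forms vanish on $v_j$, so replacing $x$ by $x'$ does not change those letters. Thus the first $k$ letters for $\vtx{j,x'}$ are letters $2,\dots,k+1$ for $\vtx{i,x}$. The two colors differ because $\Psi$ is a shift coloring.
\end{proof}

\noindent\textbf{Correctness.} Start from $\kappa$ and recolor the spoiled representatives with color $4$. Consider an edge given by a decoy $(\tau,x)$ of round $j$. Its earlier endpoint is an unspoiled representative, so it keeps its color in $[3]$. If $\tau=\sigma_j$, the later endpoint is spoiled and has color $4$. If $\tau\ne\sigma_j$, the later endpoint has color $4$ or its color under $\kappa$, and Lemma~\ref{lem:kappa} applies. The decoy graph is therefore $4$-colorable.

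Suppose that $f_j(x^*)\notin W_{\sigma_j}$ for every $j$, and that no planted card is a decoy of its round. Then all arcs are open for $x^*$, and the planted graph is a copy of $F$ on the vertices $\vtx{j,x^*}$. Each $f_j(x^*)$ is uniform in $\K$ and independent of $\sigma_j$. So these assumptions fail with probability at most $T/b+Tm/|\cC|$, which is at most $1/10$ when $b\ge20T$.

\medskip
\noindent\textbf{Space complexity.} We have $|V|=T2^{\ell(N+1)}=Tb^{16(k+1)}$ and $|\cC|=b|V|/T$. If $b\ge20T$, Lemma~\ref{lem:hide} gives a lower bound of $\Omega(b|V|/T^4)$.

Since $k\le C\log^*n$, a sufficiently small $c$ makes each factor $Q^{O(k^2)}$ in this calculation at most $n^{1/(100k)}$. Choose the largest admissible $\ell$ with $|V|\le n$. The next admissible value would multiply $|V|$ by $Q^{O(k)}$. Hence $|V|\ge n/Q^{O(k)}$ and
\[
 b\ge\frac{n^{1/(32k)}}{Q^{O(k)}}\ge20T .
\]
We conclude that
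\[
 \Sp_n(4,Q)\ge\frac{n^{1+1/(32k)}}{Q^{O(k^2)}}\ge n^{1+1/(50k)},
\]
which proves Theorem~\ref{thm:four}.

\begin{corollary}\label{cor:semi4}
There is a constant $c>0$ such that no one-pass semi-streaming algorithm distinguishes $\chi(G)\le4$ from $\chi(G)>n^{c/(\log^*n)^3}$.
\end{corollary}

\section{$\chi(G)\le3$ vs $\chi(G)>Q$ for Constant $Q$}\label{sec:three}

\begin{theorem}\label{thm:three}
There is an absolute constant $c>0$ such that, for every fixed integer $Q\ge2$ and all sufficiently large $n$,
\[
 \Sp_n(3,Q)\ge n^{1+c/\log^*Q}.
\]
\end{theorem}

We remove the fourth color by replacing the vertices of Section~\ref{sec:four} with walks of length $11$. This replaces the planted graph $F$ by $\delta^{11}F$, which costs only an additive constant in $\log^*Q$. The main difficulty is to leave a color free for the spoiled vertices. The following lemma does this.

Call a word over $\{1,2,3,4,*\}$ \emph{valid} if no two consecutive letters are the same digit. Consecutive stars are allowed.

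\begin{lemma}\label{lem:stars}
Every valid word $a=a_1\cdots a_{11}$ can be assigned two distinct colors $\Phi(a),\Phi^-(a)\in[3]$ so that the following holds. If $a_0a$ is valid, then
\[
 \Phi(a_0a_1\cdots a_{10})\in\{\Phi^-(a),\Phi(a)\},
\]
and this color is $\Phi^-(a)$ when $a_0$ is a digit.
\end{lemma}

\begin{proof}
To \emph{reduce} a valid word, label the stars of each maximal run $*_1,*_2,\dots$ from right to left, and delete the stars with label greater than $6$. The result is a proper word on ten letters.

If a word has length at least $11$, its reduction has at least six letters, and the first six depend only on the first $11$ letters of the word. Indeed, consider a run that starts within the first six positions. Either it has at most five stars and is followed by a digit by position $11$, or it has six stars by position $11$. In the second case it reduces to $*_6\cdots*_1$, however it continues.

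Let $\rho_1\cdots\rho_6$ be the first six letters of the reduction of $a$. Take a shift coloring $\Psi'$ of length $5$ with three colors from Lemma~\ref{lem:shift}(b), and set
\[
 \Phi^-(a)=\Psi'(\rho_1\cdots\rho_5),\qquad \Phi(a)=\Psi'(\rho_2\cdots\rho_6).
\]
These colors are distinct. If $a_0=*$ and $a$ begins with six stars, then $a_0a$ and $a$ have the same reduction, so $\Phi(a_0\cdots a_{10})=\Phi(a)$. In every other case, the reduction of $a_0a$ is that of $a$ with one letter prepended, so $\Phi(a_0\cdots a_{10})=\Phi^-(a)$.
\end{proof}

\noindent\textbf{Construction.} Let $Q_0=Q$ and $Q_{i+1}=2^{Q_i}$. Take the digraph $F$, the layers, and the secret of Section~\ref{sec:four}, with $Q_{11}$ in place of $Q$. Then $k=O(\log^*Q)$, and Lemma~\ref{lem:shift}(a) gives $\chi(\delta^{11}F)>Q$.

A vertex of the new scheme is a tuple
\[
 \bigl(u;\ (j_1,\tau_1),\dots,(j_{11},\tau_{11})\bigr),
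\]
where $(j_0,\dots,j_{11})$ is a directed path of $F$, $u\in V_{j_0}$, and $\tau_1,\dots,\tau_{11}\in\cS$. There is one round for each such path, in lexicographic order. Let $T'$ be the number of rounds. Each round has the card set $\cC'=X\times\cS^{12}$ and $m=\lfloor|\cC'|/(20T')\rfloor$ decoys.

In round $(j_0,\dots,j_{11})$, the card $(x,\tau_0,\dots,\tau_{11})$ has the \emph{top} vertex
\[
 \bigl(\vtx{j_0,\tau_0,x};\ (j_1,\tau_1),\dots,(j_{11},\tau_{11})\bigr).
\]
For each arc $i\to j_0$ that is open for $x$, it also has a \emph{bottom} vertex
\[
 \bigl(\vtx{i,x};\ (j_0,\tau_0),\dots,(j_{10},\tau_{10})\bigr).
\]
A vertex is \emph{spoiled} if it is the top of a decoy with $\tau_0=\sigma_{j_0}$. A card joins its top to each of its unspoiled bottoms.

The planted card is $(x^*,\sigma_{j_0},\dots,\sigma_{j_{11}})$. The edge maps up to this round depend only on the earlier lists and on the $\sigma_i$ with $i<j_0$. Hence \eqref{eq:H} holds.

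\begin{lemma}\label{lem:lift}
The decoy graph is always $3$-colorable.
\end{lemma}

\begin{proof}
Let $\kappa$ be the map of Lemma~\ref{lem:kappa}. We assign a word $a_1\cdots a_{11}$ to each vertex $(u;(j_1,\tau_1),\dots,(j_{11},\tau_{11}))$. Start with $u_0=u$, and for $t=1,\dots,11$ proceed as follows.
\begin{itemize}
\item If $u_{t-1}$ is a representative $\vtx{j_{t-1},x}$ and $j_{t-1}\to j_t$ is open for $x$, put $u_t=\vtx{j_t,\tau_t,x}$. Write $a_t=*$ if $\tau_t=\sigma_{j_t}$, and $a_t=\kappa(u_{t-1})$ otherwise.
\item If not, write $a_t=\kappa(u_{t-1})$, fill the remaining positions by the rule $a_{t'+1}=(a_{t'}\bmod4)+1$, and stop.
\end{itemize}
By Lemma~\ref{lem:kappa}, the word is valid. Give an unspoiled vertex with word $a$ the color $\Phi(a)$. Give a spoiled vertex the color outside $\{\Phi(a),\Phi^-(a)\}$.

Consider a decoy whose top has the word $a$. The first step from any of its bottoms leads to $\vtx{j_0,\tau_0,x}$. The word of that bottom is therefore $a_0a_1\cdots a_{10}$, where $a_0a$ is valid and $a_0=*$ exactly when $\tau_0=\sigma_{j_0}$. By Lemma~\ref{lem:stars}, every unspoiled bottom has color $\Phi^-(a)$ or $\Phi(a)$. If the top is spoiled, it has the third color. If it is unspoiled, then $\tau_0\ne\sigma_{j_0}$. In that case every unspoiled bottom has color $\Phi^-(a)$, while the top has color $\Phi(a)$.
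\end{proof}

Suppose that $f_j(x^*)\notin W_{\sigma_j}$ for every $j$, and that no planted card is a decoy of its round. Then all arcs are open for $x^*$ and no planted top is spoiled. The bottoms of the planted card of round $(j_0,\dots,j_{11})$ are the planted tops of the rounds $(i,j_0,\dots,j_{10})$. So the planted graph is a copy of $\delta^{11}F$. These assumptions fail with probability at most $T/b+T'm/|\cC'|$, which is at most $1/10$ when $b\ge20T$.

\medskip
\noindent\textbf{Space complexity.} The numbers $T$, $T'$, and $|\F|$ depend only on $Q$. Since $|\cS|=b^9$, the new scheme has
\[
 n'=T'b^{16(k+1)+99}
\]
vertices, and $|\cC'|=bn'/T'$. Choose the largest admissible $\ell$ with $n'\le n$. Then $n'=\Omega_Q(n)$, and $b\ge20T$ for large $n$. Lemma~\ref{lem:hide} gives
\[
 \Sp_n(3,Q)=\Omega_Q(bn')=\Omega_Q\bigl(n^{1+1/(16k+115)}\bigr).
\]
As $k=O(\log^*Q)$, this proves Theorem~\ref{thm:three}.

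\begin{corollary}\label{cor:tower}
Let $\varepsilon>0$ and $Q\ge 3$ be constants. If a one-pass algorithm distinguishes $\chi(G)\le3$ from $\chi(G)>Q$ using $O(n^{1+\varepsilon})$ bits, then $\log^*Q=\Omega(1/\varepsilon)$.
\end{corollary}

\appendix

\section{Proof of Lemma~\ref{lem:shift}}\label{app:shift}

For (a), take a proper coloring of $\delta F$, and label each vertex of $F$ with the set of colors of its outgoing arcs. The color of an arc $i\to j$ belongs to the label of $i$ and not to the label of $j$. The labels thus form a proper coloring of $F$.

For (b), the letters themselves form a shift coloring of length $1$. Suppose that $\Psi$ has length $k$ and at most $\binom{t}{\lfloor t/2\rfloor}$ colors. Regard its colors as distinct $\lfloor t/2\rfloor$-subsets of $[t]$. Color $w_1\cdots w_{k+1}$ with the least element of
\[
 \Psi(w_1\cdots w_k)\setminus\Psi(w_2\cdots w_{k+1}).
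\]
This is a shift coloring of length $k+1$ with $t$ colors. After $\log^*a+O(1)$ such steps there are at most $20$ colors, and two further steps give $6$ and then $4$ colors.

Now let $\Psi$ have length $k$ and colors in $[4]$. A proper word of length $k+2$ has three consecutive subwords of length $k$, with colors $c_0,c_1,c_2$. Give it the color $c_1$ if $c_1\ne4$, and the least element of $[3]\setminus\{c_0,c_2\}$ otherwise. This is a shift coloring with three colors. Starting from at most $20$ letters, its length is $1+2+2=5$. Finally, a shift coloring extends to any greater length by ignoring the extra letters at the end. \qed

\end{document}
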